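\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Plurisubharmonic Length Functions and Cubic Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labourie and Loftin identified the space of convex real projective structures on a closed surface with the bundle of cubic differentials over Teichm\"uller space, and so gave it a complex structure. We prove that the logarithm of the largest eigenvalue of the holonomy of any closed curve is strictly plurisubharmonic for this complex structure. So are the Hilbert length and the translation length in the symmetric space. This extends a theorem of Wolpert from Teichm\"uller space to the whole $\SL(3,\R)$ Hitchin component. We give a formula for the complex Hessian, and show that the result fails for every smaller power of the length.
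\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the 1980's, Wolpert \cite{Wol87} found a basic link between the hyperbolic geometry and the complex analysis of Teichm\"uller space: the length of a closed geodesic is a strictly plurisubharmonic function. A few years later Hitchin \cite{Hit92} discovered the analogues of Teichm\"uller space for split real Lie groups. For $\SL(3,\R)$, both sides of Wolpert's theorem have counterparts. Points of the Hitchin component are convex projective structures \cite{Gol90,CG93}, in which closed curves have lengths, and Labourie \cite{Lab07} and Loftin \cite{Lof01} gave the component a complex structure invariant under the mapping class group. But to pass from the holomorphic data to the lengths one must solve a nonlinear elliptic equation and then integrate a connection, and neither step is explicit. It has not been known, as far as we are aware, whether Wolpert's theorem survives away from the Fuchsian locus. We show here that it does.

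To state the result, let $S$ be a closed oriented surface of genus at least two, and let $\cC\to\cT(S)$ be the holomorphic vector bundle whose fiber over a Riemann surface $\Sigma$ is $H^0(\Sigma,K_\Sigma^3)$. The Labourie--Loftin parametrization identifies $\cC$ with the Hitchin component $\Hit_3$ of representations $\rho:\pi_1(S)\to\SL(3,\R)$. For $\gamma\ne1$ in $\pi_1(S)$, the matrix $\rho(\gamma)$ has eigenvalues $\lambda_1>\lambda_2>\lambda_3>0$. We set
\[
\ell_\gamma=\log\lambda_1(\rho(\gamma)).
\]
This is a smooth positive function on $\cC$. On the zero section it is the hyperbolic length of $\gamma$.

\begin{thmx}\label{thm:A}
For every $\gamma\neq1$, simple or not, the function $\ell_\gamma$ is strictly plurisubharmonic on $\cC$. More precisely, there is a continuous function $\varepsilon$ on the tangent bundle of $\cC$, positive on nonzero vectors and independent of $\gamma$, such that
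\begin{equation}\label{eq:main}
\partial\bar\partial\ell_\gamma(\zeta,\bar\zeta)\ \ge\ \varepsilon(\zeta)\,\ell_\gamma\qquad\text{for all }\zeta\in T^{1,0}\cC .
\end{equation}
\end{thmx}

The inequality comes from a formula, Theorem~\ref{thm:formula}, which writes the complex Hessian as the integral of three nonnegative terms along one closed curve.

The choice of that curve is the first point of the proof. Since the connection is flat, the holonomy may be computed along any loop in the class of $\gamma$. Along a general loop, however, the second variation contains a normal derivative of the second variation of the Blaschke metric, and this term has no sign. We use instead the curve on which two positive functions, defined by the dominant left and right eigenvectors of $\rho(\gamma)$, have opposite gradients. We call it the \emph{nodal curve}. For a Fuchsian representation it is the closed geodesic, and in general it is exactly where the unwanted term vanishes.

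The second point concerns the remaining term, which is quadratic in the first variation of the eigenvectors. The left and right eigenvectors need not be proportional along the curve, so the usual convexity of the top eigenvalue of a symmetric matrix is not available. We show that this term is an exact derivative plus two Hermitian forms in two variables. Their determinants factor, and each is a positive multiple of minus the curvature of the Blaschke metric.

Other notions of length are built from $\ell_\gamma$ and $\ell_{\gamma^{-1}}=-\log\lambda_3$, and they inherit the property.

\begin{corx}\label{cor:B}
Let $\|\cdot\|$ be a permutation invariant norm on $\{x\in\R^3: x_1+x_2+x_3=0\}$. For every $\gamma\ne1$, the function $\|(\log\lambda_1,\log\lambda_2,\log\lambda_3)\|$ is strictly plurisubharmonic on $\cC$. In particular this holds for the Hilbert length $\frac12\log(\lambda_1/\lambda_3)$ and for the translation length of $\rho(\gamma)$ in $\SL(3,\R)/\mathrm{SO}(3)$.
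\end{corx}

As in Teichm\"uller space, conditions on lengths therefore have complex analytic meaning.

\begin{corx}\label{cor:C}
\begin{enumerate}
\item A holomorphic map from the disk to $\cC$ along which a single function $\ell_\gamma$ is constant is itself constant.
\item There is a finite set $F\subset\pi_1(S)\setminus\{1\}$ such that $\sum_{\gamma\in F}\ell_\gamma$ is a strictly plurisubharmonic exhaustion of $\cC$.
\item For any function $L:\pi_1(S)\setminus\{1\}\to\R$, the set of structures satisfying $\ell_\gamma\le L(\gamma)$ for all $\gamma$ is compact and holomorphically convex.
\end{enumerate}
\end{corx}

There is one difference from the classical case. On Teichm\"uller space even $\log\ell_\gamma$ is plurisubharmonic \cite{Wol06}. On $\cC$, Theorem~\ref{thm:A} cannot be improved in this way.

\begin{thmx}\label{thm:D}
Let $\gamma\ne1$, let $q\ne0$ be a cubic differential on $\Sigma$, and let $0<p<1$. Then neither $\ell_\gamma^{\,p}$ nor $\log\ell_\gamma$ is subharmonic on the complex line $\C q\subset\cC$.
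\end{thmx}

The closest earlier results concern Teichm\"uller space. Besides Wolpert's work, Wolf \cite{Wolf12} gave a formula for the Weil--Petersson Hessian of length, and Axelsson and Schumacher \cite{AS12} computed the complex Hessian by means of horizontal lifts in a holomorphic family. We use such lifts as well. Our equation \eqref{eq:schumacher} for the Blaschke metric adapts the one found for K\"ahler--Einstein metrics by Schumacher \cite{Sch12}, which for Riemann surfaces goes back to \cite{Wol86}. The device of adding an exact derivative to a degenerate second variation is familiar from optimal control \cite{Goh66}.

In higher rank, Toledo \cite{Tol12} proved that the energy of a fixed representation is plurisubharmonic on Teichm\"uller space, and Kim and Zhang \cite{KZ17} constructed K\"ahler metrics on $\cC$. These results do not involve the eigenvalues of individual curves. The first variation of those eigenvalues at Fuchsian points was computed by Labourie and Wentworth \cite{LW18}. Comparisons between the Hilbert and Blaschke metrics are due to Benoist and Hulin \cite{BH13} and Tholozan \cite{Tho17}. The asymptotics of the eigenvalues along rays were found by Loftin \cite{Lof07} and, for all curves, by Loftin, Tamburelli and Wolf \cite{LTW}; we need their formula for Theorem~\ref{thm:D}.

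Our method is special to $\SL(3,\R)$, where the Blaschke metric solves a scalar equation and the vanishing of one real function defines the nodal curve. The Hitchin components of $\mathrm{Sp}(4,\R)$ and of the split form of $G_2$ also have invariant complex structures \cite{Lab17}. There two real functions would have to vanish at once, and we do not know whether the analogue of Theorem~\ref{thm:A} holds.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:background} recalls the equations of affine spheres and fixes notation. Section~\ref{sec:blaschke} contains the estimates on the Blaschke metric, first on one surface and then in a holomorphic family. In Section~\ref{sec:nodal} we construct the nodal curve, and in Section~\ref{sec:variation} we differentiate the holonomy along it. Section~\ref{sec:positivity} treats the quadratic term. These pieces are assembled in Section~\ref{sec:main}, where Theorem~\ref{thm:A} and its corollaries are proved. Section~\ref{sec:rays} restricts to a line of cubic differentials and proves Theorem~\ref{thm:D}.

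\section{Background material}\label{sec:background}

\subsection{Affine spheres}
We use the following facts; see \cite{Wan91,CY86,Lof01,Lab07}. Let $q=q(z)\,dz^3$ be a holomorphic cubic differential on a closed Riemann surface $\Sigma$ of genus at least two. There is a unique conformal metric $2e^{\varphi}|dz|^2$, the \emph{Blaschke metric}, such that
\begin{equation}\label{eq:wang}
\varphi_{z\bar z}=e^{\varphi}-|q|^2e^{-2\varphi}.
\end{equation}
Other normalizations differ from ours by a constant factor in $q$, which does not affect the complex structure of $\cC$. Equation \eqref{eq:wang} is the integrability condition for the system
\begin{equation}\label{eq:system}
f_{z\bar z}=e^{\varphi}f,\qquad f_{zz}=\varphi_zf_z+qe^{-\varphi}f_{\bar z}.
\end{equation}
A basis of its real solutions defines a map $f:\tilde\Sigma\to\R^3$, equivariant for a representation $\rho:\pi_1(S)\to\SL(3,\R)$. The image of $f$ is a hyperbolic affine sphere, asymptotic to the boundary of an open convex cone $C$ that contains no line. The projection of $f$ is a diffeomorphism onto the domain $\Omega=\mathbb P(C)$. The assignment $(\Sigma,q)\mapsto[\rho]$ is a homeomorphism $\cC\to\Hit_3$.

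The domain $\Omega$ is strictly convex, and for $\gamma\neq1$ the eigenvalues of $\rho(\gamma)$ are positive and distinct; see \cite{Gol90}. The \emph{conormal} $\nu:\tilde\Sigma\to(\R^3)^*$ is defined by $\nu(f)=1$ and $\nu(df)=0$. It takes values in the interior of the dual cone \cite{Gig81}, so each $\nu(x)$ is positive on $\overline C\setminus\{0\}$. Differentiating the defining relations shows that $\nu$ solves \eqref{eq:system} with $q$ replaced by $-q$, and that
\begin{equation}\label{eq:identity}
\mathrm{Id}=f\otimes\nu-e^{-\varphi}\,(f_z\otimes\nu_{\bar z}+f_{\bar z}\otimes\nu_z).
\end{equation}
We write $\|q\|=|q|e^{-3\varphi/2}$. This is a function on $\Sigma$.

\subsection{Frames along a curve}
Let $\psi$ be a real solution of \eqref{eq:system}, and let $\chi$ be a real solution of the same system for $-q$. Form the column vectors, indexed by $1,0,-1$,
\[
v=\big(e^{-\varphi/2}\psi_{\bar z},\ \psi,\ e^{-\varphi/2}\psi_z\big)^{T},\qquad
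w=\big(-e^{-\varphi/2}\chi_{\bar z},\ \chi,\ -e^{-\varphi/2}\chi_z\big)^{T}.
\]
Let $z(s)$ be a curve, and let a prime denote $d/ds$. Then \eqref{eq:system} gives
\begin{equation}\label{eq:ode}
v'=Av,\qquad w'=-A^*w,\qquad
A=\begin{pmatrix} i\vartheta&a&\bar b\\ \bar a&0&a\\ b&\bar a&-i\vartheta\end{pmatrix},
\end{equation}
where
\begin{equation}\label{eq:coefficients}
a=e^{\varphi/2}z',\qquad b=qe^{-\varphi}z',\qquad \vartheta=-\im(\varphi_zz').
\end{equation}
In particular $w^*v$ is constant and $|b|=\|q\|\,|a|$. We write $A=N+N^*+i\vartheta H$, with
\[
N=N(a,b)=\begin{pmatrix}0&a&0\\0&0&a\\b&0&0\end{pmatrix},\qquad H=\mathrm{diag}(1,0,-1),
\]
and we denote real and imaginary parts by $a=a_r+ia_i$ and $b=b_r+ib_i$.

For a real function $\beta(s)$, we may multiply $v_{\pm1}$ and $w_{\pm1}$ by $e^{\pm i\beta}$. We call this a \emph{change of phase}. It preserves the form of \eqref{eq:ode} and the relations $v_{-1}=\bar v_1$, $w_{-1}=\bar w_1$, and it acts on the coefficients by
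\begin{equation}\label{eq:phase}
(a,b,\vartheta)\longmapsto(e^{i\beta}a,\ e^{-2i\beta}b,\ \vartheta+\beta').
\end{equation}
The quantities
\begin{equation}\label{eq:XYPi}
X=\frac{v_0}{|v_1|},\qquad Y=\frac{w_0}{|w_1|},\qquad \Pi=\bar w_1v_1
\end{equation}
depend neither on the phase nor on the coordinate $z$. If the phase is chosen so that $v_1>0$ along the curve, the real parts of \eqref{eq:ode} read $v_0'=2a_rv_1$ and $v_1'=a_rv_0+b_rv_1$. Hence
\begin{equation}\label{eq:riccati}
X'=2a_r-a_rX^2-b_rX .
\end{equation}

\subsection{Holomorphic families}\label{sec:families}
Consider a holomorphic disk $t\mapsto(\Sigma_t,q_t)$ in $\cC$. By means of the Bers fiber space \cite{Ber73}, the universal covers of the $\Sigma_t$ are plane domains which form an open set in $\C^2$, with coordinates $(t,z)$. The deck transformations are M\"obius in $z$ and holomorphic in $t$, and $q(t,z)$ is holomorphic. The linearization of \eqref{eq:wang} is invertible, so $\varphi(t,z)$ is smooth. Under a holomorphic change of fiber coordinate, $\varphi$ changes by a pluriharmonic function. Thus $\partial\bar\partial\varphi$ is a well defined form on the total space of the family.

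Given $\gamma\neq1$, we may arrange that
\begin{equation}\label{eq:translation}
\gamma(t,z)=(t,z+1).
\end{equation}
To do so, move the fixed points of $\gamma$ to $0$ and $\infty$ and take a logarithm, so that $\gamma$ becomes a translation by a nonzero holomorphic function of $t$. Then divide the coordinate by that function.

\section{Variation of the Blaschke metric}\label{sec:blaschke}

\subsection{Estimates on a fixed surface}
The first estimate is standard (see \cite{Lof04}). It says that the Blaschke metric is negatively curved.

\begin{lemma}\label{lem:curvature}
We have $\|q\|<1$. Equivalently, $\varphi_{z\bar z}=e^\varphi(1-\|q\|^2)$ is positive.
\end{lemma}

\begin{proof}
We may assume $q\ne0$. Away from the zeros of $q$, the function $u=\log\|q\|^2$ satisfies $u_{z\bar z}=3e^\varphi(e^u-1)$. At a maximum this gives $u\le0$. Since $u_{z\bar z}\ge3e^\varphi u$, the strong maximum principle shows that either $u<0$ or $u\equiv0$. The second case is impossible because $q$ has zeros.
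\end{proof}

The second estimate is a form of the self-concordance of the canonical barrier of a cone \cite{Hil14}. We give a direct proof.

\begin{lemma}\label{lem:gradient}
If $\psi$ is a positive solution of \eqref{eq:system} on $\tilde\Sigma$, then $|v_1|<v_0$ everywhere. Likewise $|w_1|<w_0$ if $\chi$ is positive.
\end{lemma}

\begin{proof}
Suppose that $X\le1$ at some point. Follow the descending gradient line of $\psi$ from that point, at unit speed for the complete metric $e^\varphi|dz|^2$. In the phase where $v_1>0$ we have $a=-1$ and $|b|\le\delta$, where $\delta=\max\|q\|<1$. As long as $0<X\le1$, equation \eqref{eq:riccati} gives
\[
X'\le-2+X^2+\delta X\le-(1-\delta).
\]
So $X$ stays at most $1$, that is, $v_1\ge\psi>0$. The line therefore never approaches a critical point of $\psi$, and it exists for all time. But then $X$ reaches $0$ in finite time, contradicting $\psi>0$. For $\chi$, replace $q$ by $-q$.
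\end{proof}

\subsection{Estimates in a family}
Fix a holomorphic disk in $\cC$, with tangent vector $\zeta$ at $t=0$. By Lemma~\ref{lem:curvature} we may define
\begin{equation}\label{eq:lift}
\alpha=-\frac{\varphi_{t\bar z}}{\varphi_{z\bar z}},\qquad V=\partial_t+\alpha\,\partial_z,\qquad
k=\partial\bar\partial\varphi(V,\bar V)=\varphi_{t\bar t}-\frac{|\varphi_{t\bar z}|^2}{\varphi_{z\bar z}} .
\end{equation}
The vector $V$ is the lift of $\partial_t$ on which $\partial\bar\partial\varphi$ is smallest. Hence $V$ and $k$ do not depend on the fiber coordinate. On the fiber $t=0$, the function $k=k_\zeta$ depends only on $\zeta$, and it does so continuously: it is the minimum of $\partial\bar\partial\varphi$ over the lifts of $\zeta$ to the universal curve over $\cC$.

\begin{prop}\label{prop:k}
If $\zeta\ne0$, then $k_\zeta>0$ everywhere on $\Sigma_0$.
\end{prop}

\begin{proof}
Put $\tau=\|q\|^2$ and $B=e^{-3\varphi}|Vq-3q\,V\varphi|^2$. We claim that
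\begin{equation}\label{eq:schumacher}
(1+2\tau)\,k-e^{-\varphi}k_{z\bar z}=(1-\tau)\,|\alpha_{\bar z}|^2+\frac{B}{1-\tau}.
\end{equation}
To check this at a point, replace $z$ by $z-ct$ for a suitable constant $c$, so that $\alpha=0$ there. Write $\kappa=\varphi_{z\bar z}$. At that point $\varphi_{t\bar z}=0$ and $\alpha_{\bar z}=-\varphi_{t\bar z\bar z}/\kappa$, so
\[
k_{z\bar z}=\kappa_{t\bar t}-\frac{|\kappa_t|^2+|\varphi_{t\bar z\bar z}|^2}{\kappa}
=\kappa\,\big((\log\kappa)_{t\bar t}-|\alpha_{\bar z}|^2\big).
\]
On the other hand $\log\kappa=\varphi+\log(1-\tau)$. Since $q$ is holomorphic, $\tau_{t\bar t}=B-3\tau k$ and $|\tau_t|^2=\tau B$ at the point. Therefore
\[
(\log\kappa)_{t\bar t}=k+\frac{3\tau k}{1-\tau}-\frac{B}{(1-\tau)^2}.
\]
Combining the two equations and multiplying by $1-\tau$ gives \eqref{eq:schumacher}.

By the strong maximum principle, either $k>0$ everywhere on $\Sigma_0$, or $\alpha_{\bar z}$ and $B$ vanish identically on $\Sigma_0$. Suppose the latter. The Beltrami differential $\alpha_{\bar z}$ represents the Kodaira--Spencer class of the family, so $\zeta$ is tangent to a fiber of $\cC\to\cT(S)$. As $k$ depends only on $\zeta$, we may take the disk to be $(\Sigma_0,q+t\dot q)$. Then $\alpha\,\partial_z$ is a holomorphic vector field on $\Sigma_0$, so $\alpha=0$. Hence $\varphi_t$ is a holomorphic function on $\Sigma_0$, equal to a constant $c$, and $B=0$ says that $\dot q=3cq$. Differentiating \eqref{eq:wang} in $t$ now gives
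\[
0=ce^\varphi-(3c-2c)|q|^2e^{-2\varphi}=c\,\varphi_{z\bar z}.
\]
So $c=0$ and $\zeta=0$.
\end{proof}

\section{The nodal curve}\label{sec:nodal}

In this section $(\Sigma,q)$ and $\gamma\neq1$ are fixed, and $\ell=\ell_\gamma$. Let $e_+$ and $e_-$ be eigenvectors of $\rho(\gamma)$ for $\lambda_1$ and $\lambda_3$. Let $e^*$ be the covector with $e^*\circ\rho(\gamma)=\lambda_1e^*$ and $e^*(e_+)=1$; note that $e^*(e_-)=0$. For $y\in C$ we have $\lambda_1^{-n}\rho(\gamma)^ny\to e^*(y)e_+$. So we may choose signs so that $e_+\in\overline C$ and $e^*>0$ on $C$. Similarly we may assume $e_-\in\overline C$. Since $\gamma$ has no fixed point in $\Omega$, both $e_\pm$ lie on $\partial C$.

From now on we take
\[
\psi=e^*(f),\qquad \chi=\nu(e_+).
\]
These are positive solutions of \eqref{eq:system}, for $q$ and $-q$ respectively, and
\begin{equation}\label{eq:floquet}
\psi\circ\gamma=e^{\ell}\psi,\qquad \chi\circ\gamma=e^{-\ell}\chi,\qquad w^*v=\psi\chi+2\re\Pi=1 .
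\end{equation}
The last equation is \eqref{eq:identity}. Neither function has a critical point. Indeed, $d\psi(x)=0$ would make $e^*$ a multiple of $\nu(x)$, although $e^*(e_-)=0$. And $d\chi(x)=0$ would make $e_+$ a multiple of $f(x)$, although $e_+\in\partial C$.

Thus $\psi\chi$, $X$, $Y$ and $\Pi$ are smooth functions on the annulus $\Sigma_\gamma=\tilde\Sigma/\langle\gamma\rangle$, and $\Pi$ has no zeros. By Lemma~\ref{lem:gradient},
\begin{equation}\label{eq:XY}
X>1,\qquad Y>1,\qquad M:=\tfrac12(X+Y)>1 .
\end{equation}

\begin{lemma}\label{lem:proper}
The positive function $\psi\chi$ is proper on $\Sigma_\gamma$.
\end{lemma}

\begin{proof}
Let $x_n\in\tilde\Sigma$ be points at which $\psi\chi$ is bounded. Write $x_n=g_ny_n$, with $g_n\in\pi_1(S)$ and $y_n$ in a fixed compact set. Put $e_{\pm,n}=\rho(g_n)^{-1}e_\pm$ and $e_n^*=e^*\circ\rho(g_n)$. The vectors $f(y_n)$ and $\nu(y_n)$ stay in compact subsets of the open cone and of its open dual. Hence, for Euclidean norms and some $c>0$,
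\[
\psi\chi(x_n)=e_n^*(f(y_n))\cdot\nu(y_n)(e_{+,n})\ \ge\ c\,|e_n^*|\,|e_{+,n}| .
\]
So $|e_n^*|\,|e_{+,n}|$ is bounded, while $e_n^*(e_{+,n})=1$ and $e_n^*(e_{-,n})=0$. After passing to a subsequence, $[e_{+,n}]$ and $[e_{-,n}]$ therefore converge to distinct points of $\partial\Omega$. By strict convexity, the segments joining $[e_{-,n}]$ to $[e_{+,n}]$ all meet a fixed compact subset of $\Omega$.

Applying $g_n$, we see that $[f(x_n)]$ stays at bounded Hilbert distance from the open segment joining $[e_-]$ to $[e_+]$. Since $\langle\gamma\rangle$ acts cocompactly on that segment, the $x_n$ have a convergent subsequence in $\Sigma_\gamma$.
\end{proof}

Let $Z\subset\Sigma_\gamma$ be the set where $\Pi$ is real and positive. This is the set where $d\psi$ is a negative multiple of $d\chi$. At a point of $Z$ there is a unique phase in which $v_1$ and $w_1$ are both positive. We call it the \emph{positive phase}.

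\begin{prop}\label{prop:nodal}
The set $Z$ is a nonempty compact smooth curve. Each component has a regular parametrization which lifts to a curve $z_0:\R\to\tilde\Sigma$ with $z_0(s+1)=\gamma z_0(s)$, and along which, in the positive phase,
\begin{equation}\label{eq:nodal}
m:=Ma-b\quad\text{is real and positive.}
\end{equation}
Along this curve $a_r>0$, and
\begin{equation}\label{eq:length}
\Pi=\frac1{XY+2},\qquad \ell=\int_0^1\frac{2Ma_r}{XY}\,ds .
\end{equation}
\end{prop}

\begin{proof}
Since $\Pi$ has no zeros, $Z$ is closed. By \eqref{eq:floquet} we have $\psi\chi<1$ on $Z$, so $Z$ is compact by Lemma~\ref{lem:proper}. At a minimum of $\psi\chi$ we have $d\log\psi=-d\log\chi$, so $Z$ is not empty.

Take any curve through a point of $Z$, and use the positive phase at that point. From \eqref{eq:ode} we get, at that point,
\begin{equation}\label{eq:Piprime}
\Pi'=\Pi\,(aX-\bar aY+\bar b-b),\qquad\text{so}\qquad \im\Pi'=2\Pi\,\im(Ma-b).
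\end{equation}
Because $M>1$ and $\|q\|<1$, the number $Ma-b$ is a nonzero complex multiple of $z'$. Hence $d(\im\Pi)\ne0$ on $Z$, the set $Z$ is a smooth curve, and its tangent vectors are those for which $Ma-b$ is real. We orient $Z$ by \eqref{eq:nodal}.

Now $a=m/(M-b/a)$ and $|b/a|<M$, so $a_r>0$. Moreover
\[
\big(\log(\psi/\chi)\big)'=2a_r\Big(\frac1X+\frac1Y\Big)=\frac{4Ma_r}{XY}>0 .
\]
By \eqref{eq:floquet}, each component of $Z$ therefore represents a positive power of $\gamma$. It is a simple closed curve in an annulus, so it represents $\gamma$ itself. Integrating the last equation gives the formula for $\ell$. The formula for $\Pi$ follows from \eqref{eq:floquet}, since $\psi\chi=XY\Pi$ on $Z$.
\end{proof}

We fix one component and call it the \emph{nodal curve}. We record its equations for later use. The first is \eqref{eq:riccati}, the second is its analogue for $w$, the third is the real part of \eqref{eq:Piprime}, and the last is \eqref{eq:nodal}:
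\begin{equation}\label{eq:background}
\begin{aligned}
X'&=2a_r-a_rX^2-b_rX, &\qquad Y'&=-2a_r+a_rY^2+b_rY,\\
\Pi'&=a_r(X-Y)\,\Pi, & b_i&=Ma_i .
\end{aligned}
\end{equation}

\section{Variation of the holonomy}\label{sec:variation}

Fix a holomorphic disk in $\cC$, and use coordinates satisfying \eqref{eq:translation}. Then $\varphi$, $q$ and $\alpha$ are periodic in $z$. Let $z_0(s)$ be the nodal curve for $t=0$. We carry it to nearby fibers by setting
\begin{equation}\label{eq:loops}
z(t,s)=z_0(s)+t\,\alpha(0,z_0(s)).
\end{equation}
For small $t$ this defines a loop in the class of $\gamma$ on $\Sigma_t$, and it depends holomorphically on $t$. It need not be nodal for $t\ne0$. Along these loops we obtain coefficients $a,b,\vartheta$ as in \eqref{eq:coefficients}, which are $1$-periodic in $s$. A dot will denote $\partial_t$ at $t=0$.

\begin{lemma}\label{lem:normal}
There is a $1$-periodic change of phase, depending smoothly on $t$ and giving the positive phase at $t=0$, after which
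\[
a_{\bar t}=b_{\bar t}=0,\qquad \vartheta_t=\vartheta_{\bar t}=0,\qquad a_{t\bar t}=\tfrac12k\,a,\qquad b_{t\bar t}=-k\,b
\]
at $t=0$. Here $k$ is evaluated at $z_0(s)$.
\end{lemma}

\begin{proof}
Put $\Phi(t,s)=\varphi(t,z(t,s))$. By \eqref{eq:lift} and \eqref{eq:loops} we have $\Phi_{t\bar t}(0,s)=k$. So Taylor's formula reads
\[
\Phi=P+\bar P+k|t|^2+O(|t|^3),\qquad P=\tfrac12\Phi(0,s)+t\,\Phi_t(0,s)+\tfrac12t^2\,\Phi_{tt}(0,s).
\]
Change the phase by $\beta=\beta_0(s)+\im P$, where $\beta_0$ gives the positive phase at $t=0$. By \eqref{eq:phase}, the new coefficients are
\[
a=\big(e^{i\beta_0+P}z'\big)\,e^{(\Phi-P-\bar P)/2},\qquad
b=\big(e^{-2i\beta_0-2P}q\,z'\big)\,e^{-(\Phi-P-\bar P)} .
\]
The factors in parentheses are holomorphic in $t$, which proves the claims about $a$ and $b$. Since $\Phi'=\varphi_zz'+\varphi_{\bar z}\bar z'$, the new $\vartheta$ satisfies
\[
i\vartheta=\varphi_{\bar z}\,\bar z'-\tfrac12\Phi'+\tfrac12(P-\bar P)'+i\beta_0' .
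\]
Differentiating in $t$ at $t=0$ gives $i\dot\vartheta=(\varphi_{t\bar z}+\alpha\varphi_{z\bar z})\,\bar z'=0$. As $\vartheta$ is real, $\vartheta_{\bar t}$ also vanishes at $t=0$.
\end{proof}

We keep this phase. The eigenvalue $\lambda_1$ is simple, so the functions $\psi,\chi$ of Section~\ref{sec:nodal} may be chosen to depend smoothly on $t$. They give solutions $v(t,s)$ and $w(t,s)$ of \eqref{eq:ode} with
\begin{equation}\label{eq:floquet-t}
v(t,s+1)=e^{\ell(t)}v(t,s),\qquad w(t,s+1)=e^{-\ell(t)}w(t,s),\qquad w^*v=1 .
\end{equation}
By Lemma~\ref{lem:normal}, at $t=0$ we have $A_t=(A^*)_t=\dot N$, where $\dot N=N(\dot a,\dot b)$. Hence
\begin{equation}\label{eq:variational}
\dot v'=A\dot v+\dot Nv,\qquad \dot w'=-A^*\dot w-\dot Nw .
\end{equation}
Here $\dot v^*$ will mean the conjugate transpose of $\dot v$, and similarly for $\dot w$.

\begin{prop}\label{prop:second}
At $t=0$,
\[
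\ell_{t\bar t}=\int_0^1\big(2\Pi\,m\,k+\sigma\big)\,ds,\qquad\text{where }\ \sigma=\re\big(\dot w^*\dot Nv+\dot v^*\dot Nw\big).
\]
\end{prop}

\begin{proof}
For every $t$ we have $(w^*v_t)'=w^*A_tv$. By \eqref{eq:floquet-t}, the function $w^*v_t$ increases by $\ell_t$ over one period. So $\ell_t=\int_0^1w^*A_tv\,ds$. Differentiating in $\bar t$ gives, at $t=0$,
\[
\ell_{t\bar t}=\int_0^1\big(w^*A_{t\bar t}v+\dot w^*\dot Nv+w^*\dot Nv_{\bar t}\big)\,ds .
\]
Let $J$ be the matrix that exchanges the coordinates with indices $\pm1$. For all $t$ we have $v=J\bar v$ and $w^*=w^TJ$. Also $J\dot NJ=\dot N^T$. Therefore $w^*\dot Nv_{\bar t}=w^T\dot N^T\,\overline{\dot v}=\dot v^*\dot Nw$.

By Lemma~\ref{lem:normal}, we have $A_{t\bar t}=k\,(N_1+N_1^*)+i\vartheta_{t\bar t}H$, where $N_1=N(a/2,-b)$. In the positive phase,
\[
w^*N_1v=v^*N_1w=\Pi\,(Ma-b)=\Pi m,\qquad w^*Hv=2i\im\Pi=0 .
\]
So $w^*A_{t\bar t}v=2\Pi mk$. Since $\ell_{t\bar t}$ is real, we may take real parts.
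\end{proof}

\begin{rmk}
The coefficient $\vartheta_{t\bar t}$ contains the derivative of $k$ normal to the curve, which we do not control. It drops out because $\im\Pi=0$.
\end{rmk}

\section{Positivity of the quadratic term}\label{sec:positivity}

We now show that $\int_0^1\sigma\,ds\ge0$. Everything in this section takes place at $t=0$ along the nodal curve, where all entries of $v$ and $w$ are positive. We use no information about the periodic functions $\dot a$ and $\dot b$. Set
\[
x_j=\frac{\dot v_j}{v_j},\qquad y_j=\frac{\dot w_j}{w_j},\qquad x_\pm=x_{\pm1}-x_0,\qquad y_\pm=y_{\pm1}-y_0 .
\]
Then \eqref{eq:variational} becomes
\begin{equation}\label{eq:x}
\begin{aligned}
x_1'&=-aXx_++\bar b\,(x_--x_+)+\dot aX,\\
x_0'&=(\bar a\,x_++a\,x_-+\dot a)/X,\\
x_{-1}'&=-\bar aXx_-+b\,(x_+-x_-)+\dot b,
\end{aligned}
\end{equation}
together with the same equations for $y$, in which $X$ is replaced by $Y$ and the right sides change sign. Thus the full system, including \eqref{eq:background}, is invariant under the substitution
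\begin{equation}\label{eq:symmetry}
(X,Y,x,y,d/ds)\longmapsto(Y,X,y,x,-d/ds).
\end{equation}
We also have $\sigma=\sigma_x+\sigma_y$, where
\[
\sigma_x=\Pi\,\re\big[\dot a\,(Y\bar x_1+X\bar x_0)+\dot b\,\bar x_{-1}\big]
\]
and $\sigma_y$ is obtained from $\sigma_x$ by \eqref{eq:symmetry}.

Define
\[
U_x=\frac\Pi2\Big(|x_1|^2+XY|x_0|^2+|x_{-1}|^2-\frac{X(X-Y)}{X^2-1}\,|x_+|^2\Big)
\]
and the Hermitian form
\[
\cH_X(x_+,x_-)=h_{11}|x_+|^2-2\re(h_{12}\,\bar x_+x_-)+h_{22}|x_-|^2,
\]
where
\begin{equation}\label{eq:h}
\begin{aligned}
h_{11}&=\frac{\big(M(X^2+1)-2X\big)\,a_r+\big(X^2+1-2MX\big)\,b_r}{(X^2-1)^2},\\
h_{12}&=\frac{(X-M)\,a+(MX-1)\,\bar b}{X^2-1},\qquad\qquad h_{22}=Ma_r+b_r .
\end{aligned}
\end{equation}
Define $U_y$ and $\cH_Y(y_+,y_-)$ by applying \eqref{eq:symmetry}. The denominators are positive by \eqref{eq:XY}.

\begin{lemma}\label{lem:square}
We have $\sigma_x=U_x'+\Pi\,\cH_X(x_+,x_-)$ and $\sigma_y=-U_y'+\Pi\,\cH_Y(y_+,y_-)$.
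\end{lemma}

\begin{proof}
By \eqref{eq:symmetry} it suffices to prove the first identity. Put
\[
T=\tfrac12(X-Y)=X-M,\qquad E=X^2-1,\qquad G=X/E.
\]
Then $U_x=U_0-U_1$, where
\[
U_0=\tfrac12\Pi\,\big(|x_1|^2+XY|x_0|^2+|x_{-1}|^2\big),\qquad U_1=\Pi\,TG\,|x_+|^2 .
\]

We first differentiate $U_0$. Since $\Pi(XY+2)=1$, we have $(\Pi XY)'=-2\Pi'$. So
\[
U_0'/\Pi=a_rT\big(|x_1|^2+|x_{-1}|^2-2|x_0|^2\big)+\re\big(\bar x_1x_1'+XY\bar x_0x_0'+\bar x_{-1}x_{-1}'\big).
\]
Insert \eqref{eq:x}, and substitute $x_{\pm1}=x_0+x_\pm$ in the terms that do not contain $\dot a$ or $\dot b$. Among these terms, the ones involving $x_0$ add up to
\[
\re\big[2i\,(b_i-Ma_i)\,\bar x_0\,(x_+-x_-)\big],
\]
which vanishes by \eqref{eq:background}. What remains is
\[
U_0'/\Pi=-h_{22}\big(|x_+|^2+|x_-|^2\big)+2\re(\bar b\,\bar x_+x_-)+\re\big[\dot a\,(X\bar x_1+Y\bar x_0)+\dot b\,\bar x_{-1}\big].
\]
Therefore
\begin{equation}\label{eq:step1}
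(\sigma_x-U_0')/\Pi=h_{22}\big(|x_+|^2+|x_-|^2\big)-2\re(\bar b\,\bar x_+x_-)-2T\re(\dot a\,\bar x_+).
\end{equation}

Next we differentiate $U_1$. From \eqref{eq:background} and \eqref{eq:x},
\begin{align*}
(\Pi T)'/\Pi&=a_r(2-XY)-b_rM,\\
G'&=\frac{X^2+1}{E^2}\,\big(a_r(X^2-2)+b_rX\big),\\
x_+'&=-\big(aX+\bar b+\bar a/X\big)\,x_++\big(\bar b-a/X\big)\,x_-+\dot a/G .
\end{align*}
Thus $U_1'/\Pi$ contains the term $2T\re(\dot a\,\bar x_+)$, which cancels the last term of \eqref{eq:step1}. So $(\sigma_x-U_x')/\Pi$ is a Hermitian form in $(x_+,x_-)$. Its $|x_-|^2$ coefficient is $h_{22}$. Its mixed term is $-2\re(h\,\bar x_+x_-)$, with
\[
h=\bar b-TG\,(\bar b-a/X)=h_{12}.
\]
Its $|x_+|^2$ coefficient is
\[
Ma_r+b_r+G\,(\Pi T)'/\Pi+TG'-2TG\big(a_r(X+1/X)+b_r\big).
\]
In this expression, using $M=X-T$ and $Y=X-2T$, the coefficient of $a_r$ is
\[
M+G(2-XY)+\frac{T(X^2+1)(X^2-2)}{E^2}-\frac{2T(X^2+1)}{E}=\frac{XE-T(X^2+1)}{E^2},
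\]
and the coefficient of $b_r$ is
\[
1-GM+\frac{TX(X^2+1)}{E^2}-2TG=\frac{2TX-E}{E^2}.
\]
With $T=X-M$, these are the two coefficients of $h_{11}$.
\end{proof}

\begin{lemma}\label{lem:positive}
The forms $\cH_X$ and $\cH_Y$ are positive definite. The determinant of $\cH_X$ is
\begin{equation}\label{eq:det}
h_{11}h_{22}-|h_{12}|^2=\frac{X^2(M^2-1)}{(X^2-1)^2}\,\big(1-\|q\|^2\big)\,|a|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $E=X^2-1$ as before. Since $b_i=Ma_i$, we have
\[
E\,h_{12}=(X-M)\,a_r+(MX-1)\,b_r-i\,X(M^2-1)\,a_i .
\]
Expand $E^2(h_{11}h_{22}-|h_{12}|^2)$ as a quadratic form in $a_r$, $b_r$, $a_i$. The coefficients are
\begin{align*}
a_r^2&:\quad M^2(X^2+1)-2MX-(X-M)^2=X^2(M^2-1),\\
b_r^2&:\quad X^2+1-2MX-(MX-1)^2=-X^2(M^2-1),\\
a_rb_r&:\quad 2M(X^2+1)-2X-2M^2X-2(X-M)(MX-1)=0,\\
a_i^2&:\quad -X^2(M^2-1)^2 .
\end{align*}
As $-(M^2-1)a_i^2=a_i^2-b_i^2$, the total is $X^2(M^2-1)(|a|^2-|b|^2)$. This proves \eqref{eq:det}. The right side of \eqref{eq:det} is positive by \eqref{eq:XY} and Lemma~\ref{lem:curvature}. Finally,
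\[
m\,h_{22}=M^2a_r^2-b_r^2=M^2|a|^2-|b|^2>0,
\]
and $m>0$, so $h_{22}>0$. The same computation applies to $\cH_Y$.
\end{proof}

\begin{prop}\label{prop:quadratic}
We have
\[
\int_0^1\sigma\,ds=\int_0^1\Pi\,\big(\cH_X(x_+,x_-)+\cH_Y(y_+,y_-)\big)\,ds\ \ge\ 0 .
\]
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:square} and~\ref{lem:positive}, it suffices to show that $U_x-U_y$ is periodic. By \eqref{eq:floquet-t},
\[
x_j(s+1)=x_j(s)+\dot\ell,\qquad y_j(s+1)=y_j(s)-\dot\ell .
\]
So $x_\pm$ and $y_\pm$ are periodic. Put $\pi_j=v_jw_j$, so that $\pi_{\pm1}=\Pi$ and $\pi_0=XY\Pi$. Over one period, $U_x-U_y$ changes by the real part of
\[
\overline{\dot\ell}\ \sum_j\pi_j\,(x_j+y_j).
\]
The sum is the $t$-derivative at $t=0$ of $\sum_jw_{-j}v_j=w^*v=1$. Hence it vanishes.
\end{proof}

\section{Main Theorem -- plurisubharmonicity of lengths}\label{sec:main}

Propositions~\ref{prop:second} and~\ref{prop:quadratic} together give the complex Hessian.

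\begin{thm}\label{thm:formula}
Let $\zeta$ be a tangent vector to $\cC$ at $(\Sigma,q)$, and let $\gamma\ne1$. Then
\[
\partial\bar\partial\ell_\gamma(\zeta,\bar\zeta)=\int_0^1\frac{2m\,k_\zeta+\cH_X(x_+,x_-)+\cH_Y(y_+,y_-)}{XY+2}\,ds,
\]
where the integral is taken along the nodal curve of $\gamma$. All three terms in the numerator are nonnegative, and the first is positive if $\zeta\neq0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\delta=\max_\Sigma\|q\|<1$. On the nodal curve,
\[
m=|Ma-b|\ge(M-\delta)|a|\ge(1-\delta)Ma_r,\qquad XY+2\le3XY .
\]
Discard the last two terms in Theorem~\ref{thm:formula} and use \eqref{eq:length}. We obtain
\[
\partial\bar\partial\ell_\gamma(\zeta,\bar\zeta)\ \ge\ \frac{1-\delta}{3}\,\Big(\min_\Sigma k_\zeta\Big)\int_0^1\frac{2Ma_r}{XY}\,ds
=\frac{1-\delta}{3}\,\Big(\min_\Sigma k_\zeta\Big)\,\ell_\gamma .
\]
So \eqref{eq:main} holds with $\varepsilon(\zeta)=\frac13(1-\delta)\min_\Sigma k_\zeta$. This function is continuous and independent of $\gamma$. It is positive for $\zeta\ne0$ by Proposition~\ref{prop:k}.
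\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The norm is the maximum of the linear forms in the dual unit ball, and this ball is permutation invariant. On a vector with decreasing entries, the rearrangement inequality shows that the maximum is attained by a form $c_1x_1-c_2x_3$ with $c_1,c_2\ge0$. So the function in question is the maximum of the functions $c_1\ell_\gamma+c_2\ell_{\gamma^{-1}}$, as $(c_1,c_2)$ ranges over a compact subset of $[0,\infty)^2$.

The maximum is continuous and positive. Near a given point we may therefore discard all pairs outside a compact subset of $[0,\infty)^2\setminus\{0\}$. By \eqref{eq:main}, the complex Hessians of the remaining functions have a common positive lower bound near that point. Hence their maximum is strictly plurisubharmonic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Part (1) is immediate from strict plurisubharmonicity.

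For (2), choose a finite set $F$ whose trace functions generate the ring of invariants of $\mathrm{Hom}(\pi_1(S),\SL(3,\C))$; see \cite{Pro76}. These traces define a proper map on the real character variety \cite{RS90}, and $\Hit_3$ is closed in that variety. Since $0<\operatorname{tr}\rho(\gamma)\le3e^{\ell_\gamma}$, the function $u=\sum_{\gamma\in F}\ell_\gamma$ is proper on $\cC$.

For (3), let $K$ be the set in question. It is closed and $u$ is bounded on it, so it is compact. If $p\notin K$, then $\ell_\gamma(p)>L(\gamma)$ for some $\gamma$. For small $\eta>0$, the strictly plurisubharmonic exhaustion $\ell_\gamma+\eta u$ is larger at $p$ than anywhere on $K$. Its closed sublevel sets are holomorphically convex by \cite[Theorem~5.2.10]{Hor90}. So $p$ is not in the holomorphic hull of $K$.
\end{proof}

\section{Epilogue: Lines of cubic differentials}\label{sec:rays}

Fix $\Sigma$, a cubic differential $q\ne0$, and $\gamma\ne1$. Write $\ell(t)=\ell_\gamma(\Sigma,tq)$ for $t\in\C$. By Theorem~\ref{thm:A}, this function is strictly subharmonic. So its mean over the circle $|t|=r$ is strictly increasing in $r$ and convex in $\log r$. As $r\to0$ the mean tends to the hyperbolic length of $\gamma$ on $\Sigma$.

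For large $t$ the behavior of $\ell$ is known. Represent $\gamma$ by a geodesic for the singular flat metric $|q|^{2/3}$, made of straight segments $c_1,\dots,c_n$ between zeros of $q$. Loftin, Tamburelli and Wolf \cite[Theorem~A and Section~7]{LTW} prove that for every $t\neq0$,
\begin{equation}\label{eq:LTW}
\lim_{R\to\infty}R^{-1/3}\,\ell(Rt)=\Lambda(t):=\sum_{i=1}^n\ \max_{\tau^3=t}\ \re(\tau Z_i).
\end{equation}
Here $Z_i\neq0$ is a universal real constant times the integral of a cube root of $q$ along $c_i$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We first bound $\ell$ from above. Let $\varphi^t$ solve \eqref{eq:wang} for $tq$, and let $y$ be the maximum of $e^{\varphi^t-\varphi^0}$ on $\Sigma$. The maximum principle gives $y^3\le y^2+C|t|^2$, so $y\le1+(C|t|^2)^{1/3}$. Along any curve, the Hermitian part $N+N^*$ of $A$ has operator norm at most $2|a|$, because $|b|\le|a|$. Integrating \eqref{eq:ode} along a fixed loop in the class of $\gamma$ gives
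\begin{equation}\label{eq:upper}
\ell(t)\le C'\,(1+|t|^{1/3}).
\end{equation}

Suppose that $\ell^{\,p}$ is subharmonic for some $0<p<1$. Then so is $t\mapsto(R^{-1/3}\ell(Rt))^p$ for every $R$. By \eqref{eq:LTW}, \eqref{eq:upper} and dominated convergence, $\Lambda^p$ satisfies the sub-mean value inequality on $\C\setminus\{0\}$.

Now take a small disk which avoids $0$ and the finitely many rays on which one of the maxima in \eqref{eq:LTW} is attained twice. On this disk $\Lambda(t)=\re(t^{1/3}Z)$, for a branch of the cube root and a constant $Z$. Since $\Lambda>0$, we have $Z\ne0$. So $\Lambda$ is harmonic there and has no critical point, and
\[
(\Lambda^p)_{t\bar t}=p(p-1)\,\Lambda^{p-2}\,|\Lambda_t|^2<0 .
\]
This is a contradiction. Finally, if $\log\ell$ were subharmonic, then $\ell^{\,p}=\exp(p\log\ell)$ would be subharmonic too.
\end{proof}

\end{document}
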